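\documentclass[a4paper,11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\piCL}{\pi_{\textup{C.L.}}}
\newcommand{\muR}{\mu_r(\textup{R\'edei})}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{\sffamily\bfseries Coranks of random R\'edei matrices by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Pagano proved that the corank distribution of a random $r \times r$ R\'edei matrix approaches the Cohen--Lenstra measure exponentially fast in the $l^1$-norm. We give a short proof of their theorem that uses neither Markov chains nor moments. One row operation, one column operation and a union bound show that the corank distribution hardly depends on which symmetry constraint is imposed, provided that the constraint has large rank. Averaging over all constraints then reduces the problem to unconstrained matrices. The resulting bound is $26 \cdot (3/4)^r$, and the base $3/4$ is optimal.
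\end{abstract}

\section{Introduction}
The heuristics of Cohen and Lenstra \cite{CL}, which date from $1983$, predict the statistics of the odd part of the class group of a quadratic field. At the prime $2$ the first layer of the class group is dictated by genus theory, so the first statistical question concerns the $4$-rank. Already in $1934$ R\'edei \cite{Redei} had expressed the $4$-rank through the corank of a matrix of Legendre symbols. Quadratic reciprocity ties each entry of this matrix to its mirror image in the diagonal.

In $1984$ Gerth \cite{Gerth} found that these ties become invisible as the size of the matrix grows: the limiting corank distribution is that of a matrix with independent uniform entries. The distribution of the $4$-rank for fields ordered by discriminant was later determined by Fouvry and Kl\"uners \cite{FK}, and in $2017$ Smith \cite{Smith} treated all higher $2$-power ranks of imaginary quadratic fields. Smith's method calls for a rate of convergence in Gerth's theorem.

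In $2020$ Koymans and Pagano \cite{KP} supplied such a rate. Like Gerth, they grow the matrix by one row and one column at a time. They show that the corank nearly follows a Markov chain, and they extend a geometric ergodic theorem from \cite{MT} to processes of this kind. The spectrum of the relevant transition operator was studied by Xu and Zhu \cite{XZ1}.

In $2026$ several proofs based on moments appeared. Gorokhovsky and Liu \cite{GL} consider matrices $A$ for which $A - A^T$ is prescribed and has large rank. They obtain an effective comparison with unconstrained matrices by computing the probability that $A$, after a random change of basis, vanishes on a given subspace. Gorokhovsky \cite{Gor} extends the convergence to cokernels over $\Z_p$ and to non-uniform entries. Xu and Zhu \cite{XZ2} obtain exponential bounds, even for coupled pairs of R\'edei matrices, by estimating moments up to a growing order and inverting a truncated moment transform.

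The purpose of this note is to prove the main theorem of \cite{KP} without either set of tools. We first fix notation. All matrices have entries in $\FF_2$, and a matrix is called \emph{alternating} if it is symmetric with zero diagonal. For an alternating $r \times r$ matrix $D$ put
\[
\MM(D) := \{A \in \FF_2^{r \times r} : A + A^T = D\},
\]
and let $\nu_D$ be the distribution of the corank of a uniform element of $\MM(D)$. For $0 \leq \kappa \leq r$ let $D_\kappa$ be the $r \times r$ matrix whose $(i, j)$ entry is $1$ exactly when $i \neq j$ and $i, j \leq \kappa$. The elements of $\MM(D_\kappa)$ are the R\'edei matrices with parameter $\kappa$; in the arithmetic setting $\kappa$ counts primes congruent to $3$ modulo $4$. The two probability measures on $\Z_{\geq 0}$ to be compared are
\[
\muR := \frac{1}{2^r} \sum_{\kappa = 0}^r \binom{r}{\kappa} \nu_{D_\kappa}
\qquad \text{and} \qquad
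\piCL(j) := 2^{-j^2} \frac{\eta_\infty}{\eta_j^2},
\]
where $\eta_k := \prod_{i = 1}^k (1 - 2^{-i})$ for $0 \leq k \leq \infty$. The following is \cite[Theorem 1.1]{KP}, with explicit constants.

\begin{theorem}
\label{main}
For every integer $r \geq 0$ we have
\[
\|\muR - \piCL\|_1 \leq 26 \cdot \left(\frac{3}{4}\right)^r.
\]
\end{theorem}

We deduce this from the bound $\|\nu_D - \piCL\|_1 \leq 13 \cdot 2^{-\rk D}$, which holds for every alternating matrix $D$ (Theorem \ref{fixed D}).

The idea is to keep the size $r$ fixed and to move the constraint $D$. The measure $\nu_D$ depends only on the rank of $D$. One can raise this rank by $2$ by changing a single entry in the last row of $A$. Outside an event of probability at most $2^{-\rk D}$, a row operation and a column operation have the same effect on the distribution of $A$, and they preserve the corank. Hence all $\nu_D$ with $D$ of large rank are close to each other, and so they are close to the average of $\nu_D$ over all $D$. That average is the corank distribution of an unconstrained matrix, which is given by a product formula. At no point do we need to know how likely the corank is to go up or down.

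Several ingredients are borrowed. The condition $\ker B \cap \ker B^T = \{0\}$ in Lemma \ref{border}, and the use of a union bound to secure it, come from \cite{KP}, which builds on \cite{Gerth}. For $h = 0$ and $h = (1, \dots, 1)$ the conclusion of that lemma also follows from the transition probabilities in \cite[Proposition 4.3]{KP}. Changes of basis, the role of $\rk D$ and the aim of comparing with unconstrained matrices all occur in \cite{GL}. Linking two distributions by a sequence of small replacements is a standard device going back to Lindeberg. Our contribution is the comparison of consecutive ranks in Theorem \ref{comparison}, together with the identification of the limit by averaging over $D$. The only result that we quote is the normal form of an alternating matrix. The Pellian variants treated in \cite{KP} are not discussed here.

\section{A comparison theorem for symmetry constraints}
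Fix $r \geq 0$. Each $\MM(D)$ contains the strictly upper triangular part of $D$, and is therefore a coset of the space of symmetric matrices. These cosets partition $\FF_2^{r \times r}$.

Over any field, an alternating matrix has even rank, and two alternating matrices $D, D'$ of the same size and rank satisfy $D' = P^T D P$ for some invertible $P$; see \cite[Chapter XV, \S 8]{Lang}. The map $A \mapsto P^T A P$ is then a rank-preserving bijection from $\MM(D)$ to $\MM(D')$. We may thus write
\[
\nu_m := \nu_D \quad \text{for any alternating $r \times r$ matrix $D$ of rank $2m$},
\]
where $0 \leq m \leq M := \lfloor r/2 \rfloor$.

For an $n \times n$ matrix $B$, vectors $h, v \in \FF_2^n$ and $c \in \FF_2$ put
\[
B_h(v, c) := \begin{pmatrix} B & v \\ (v + h)^T & c \end{pmatrix}.
\]

\begin{lemma}
\label{border}
Suppose that $\ker B \cap \ker B^T = \{0\}$, and let $(v, c)$ be uniform in $\FF_2^n \times \FF_2$. Then the distribution of the corank of $B_h(v, c)$ does not depend on $h$.
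\end{lemma}

\begin{proof}
Taking orthogonal complements in the hypothesis gives $\im B^T + \im B = \FF_2^n$. So we can write $h = Bx + B^T y$, with $x$ and $y$ depending only on $B$ and $h$. Then
\[
\begin{pmatrix} I & 0 \\ y^T & 1 \end{pmatrix}
B_0(v, c)
\begin{pmatrix} I & x \\ 0 & 1 \end{pmatrix}
=
\begin{pmatrix} B & v + Bx \\ (v + B^T y)^T & c' \end{pmatrix}
= B_h(v + Bx, c'),
\]
where $c' = c + (x + y)^T v + y^T B x$. The two outer factors on the left are invertible, and $(v, c) \mapsto (v + Bx, c')$ is a permutation of $\FF_2^n \times \FF_2$.
\end{proof}

\begin{theorem}
\label{comparison}
For $0 \leq m < M$ we have $\|\nu_m - \nu_{m + 1}\|_1 \leq 2 \cdot 4^{-m}$. Consequently every alternating $r \times r$ matrix $D$ satisfies
\begin{equation}
\label{eTop}
\|\nu_D - \nu_M\|_1 \leq \frac{8}{3} \cdot 2^{-\rk D}.
\end{equation}
\end{theorem}

\begin{proof}
Put $n := r - 1$. Since $2m < n$, there is an alternating $n \times n$ matrix $E$ of rank $2m$ whose last row and column vanish. Choose $B \in \MM(E)$ and $(v, c) \in \FF_2^n \times \FF_2$ uniformly and independently. For each fixed $h$, the matrix $B_h(v, c)$ is then uniform in $\MM(E_h)$, where
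\[
E_h := \begin{pmatrix} E & h \\ h^T & 0 \end{pmatrix}.
\]
The rank of $E_h$ is $2m$ for $h = 0$, and it is $2m + 2$ when $h$ is the last standard basis vector $e_n$. So the coranks of $B_0(v, c)$ and $B_{e_n}(v, c)$ have distributions $\nu_m$ and $\nu_{m + 1}$. Conditioning on $B$ and applying Lemma \ref{border}, we get
\[
\|\nu_m - \nu_{m + 1}\|_1 \leq 2 \cdot \PP\big(\ker B \cap \ker B^T \neq \{0\}\big).
\]

A vector killed by $B$ and $B^T$ lies in $\ker E$, which has $2^{n - 2m}$ elements. For fixed $z \neq 0$ the linear map $S \mapsto Sz$ sends the symmetric matrices onto $\FF_2^n$: if $z_i = 1$, those supported on the $i$-th row and column already give every value. Since $B$ is uniform in a coset of the symmetric matrices, it follows that $\PP(Bz = 0) = 2^{-n}$. By the union bound, the probability above is at most $2^{n - 2m} \cdot 2^{-n} = 4^{-m}$.

This proves the first claim. If $\rk D = 2m$, the triangle inequality now gives $\|\nu_D - \nu_M\|_1 \leq 2 \sum_{k \geq m} 4^{-k} = \frac{8}{3} \cdot 4^{-m}$.
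\end{proof}

\section{Convergence to the Cohen--Lenstra measure}
We treat in turn matrices with no constraint, matrices with a fixed constraint, and R\'edei matrices.

\subsection{Unconstrained matrices}
Let $u_r$ be the corank distribution of a uniform element of $\FF_2^{r \times r}$. Estimates of the following kind are well known, see \cite{FG}, and the count behind this one is due to Landsberg \cite{Landsberg}. We include the proof.

\begin{proposition}
\label{uniform}
For every $r \geq 0$ we have $\|u_r - \piCL\|_1 \leq 2 \cdot 2^{-r}$.
\end{proposition}

\begin{proof}
Choosing first the image and then a surjection onto it, we see that the number of $r \times r$ matrices of rank $k$ is $\prod_{i = 0}^{k - 1} (2^r - 2^i)^2/(2^k - 2^i)$. For $0 \leq j \leq r$ and $k = r - j$ this gives
\[
u_r(j) = 2^{-j^2} \frac{\eta_r^2}{\eta_j^2 \, \eta_{r - j}} \leq 2^{-j^2} \frac{\eta_r}{\eta_j^2} = \frac{\eta_r}{\eta_\infty} \, \piCL(j).
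\]
As $\eta_\infty/\eta_r \geq 1 - \sum_{i > r} 2^{-i} = 1 - 2^{-r}$, we obtain $u_r(j) - \piCL(j) \leq 2^{-r} u_r(j)$, which is trivially true for $j > r$ as well. Both measures have total mass $1$, so
\[
\|u_r - \piCL\|_1 = 2 \sum_{j \geq 0} \max\big(u_r(j) - \piCL(j), 0\big) \leq 2 \cdot 2^{-r}. \qedhere
\]
\end{proof}

\subsection{Matrices with a fixed constraint}

\begin{theorem}
\label{fixed D}
For every $r \geq 0$ and every alternating $r \times r$ matrix $D$ we have
\[
\|\nu_D - \piCL\|_1 \leq 13 \cdot 2^{-\rk D}.
\]
\end{theorem}

\begin{proof}
Let $F$ be a uniform alternating $r \times r$ matrix. The cosets $\MM(F)$ partition $\FF_2^{r \times r}$ into parts of equal size, so $u_r = \EE[\nu_F]$.

Let $z$ be a vector with $z_i = 1$. Once the entries of $F$ outside the $i$-th row and column are fixed, the equation $Fz = 0$ determines the remaining $r - 1$ free entries. Hence $\PP(Fz = 0) \leq 2^{1 - r}$ for all $z \neq 0$, and therefore $\EE\,|\ker F| \leq 3$. Averaging (\ref{eTop}) yields
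\[
\|u_r - \nu_M\|_1 \leq \EE\,\|\nu_F - \nu_M\|_1 \leq \frac{8}{3} \cdot 2^{-r} \cdot \EE\,|\ker F| \leq 8 \cdot 2^{-r}.
\]
Together with (\ref{eTop}) and Proposition \ref{uniform}, this gives
\begin{align*}
\|\nu_D - \piCL\|_1 &\leq \|\nu_D - \nu_M\|_1 + \|\nu_M - u_r\|_1 + \|u_r - \piCL\|_1 \\
&\leq \frac{8}{3} \cdot 2^{-\rk D} + 10 \cdot 2^{-r} \leq 13 \cdot 2^{-\rk D}. \qedhere
\end{align*}
\end{proof}

\subsection{The R\'edei distribution}

\begin{proof}[Proof of Theorem \ref{main}]
The top left $\kappa \times \kappa$ block of $D_\kappa$ is the identity plus the all-ones matrix, so $\rk D_\kappa \geq \kappa - 1$. By Theorem \ref{fixed D} and the binomial theorem,
\[
\|\muR - \piCL\|_1 \leq \frac{1}{2^r} \sum_{\kappa = 0}^r \binom{r}{\kappa} \cdot 26 \cdot 2^{-\kappa} = 26 \cdot \left(\frac{3}{4}\right)^r. \qedhere
\]
\end{proof}

\subsection{Optimality of the rate}
The proof of Theorem \ref{main} is complete. As a supplement we check that it loses nothing in the base of the exponential. Here we do use moments, through a count of isotropic tuples of the kind made in \cite{GL, Gor}.

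\begin{proposition}
We have $\|\muR - \piCL\|_1^{1/r} \to 3/4$ as $r \to \infty$.
\end{proposition}

\begin{proof}
Write $\mu := \muR$. Let $f_k(j)$ be the number of linearly independent $k$-tuples in $\FF_2^j$, and let $\langle f, \nu \rangle := \sum_j f(j) \nu(j)$. Take linearly independent $z_1, \dots, z_k \in \FF_2^r$. A uniform matrix kills all of them with probability $2^{-kr}$. Hence $\langle f_k, u_r \rangle \leq 1$, and $\langle f_k, \piCL \rangle \leq 1$ by Fatou's lemma.

Now let $A$ be uniform in $\MM(D)$. Passing to a basis that begins with $z_1, \dots, z_k$, we see that $A$ kills all of them with probability $2^{\binom{k}{2} - kr}$ if $z_a^T D z_b = 0$ for all $a, b$, and with probability $0$ otherwise. So $\langle f_k, \nu_D \rangle \leq 2^{\binom{k}{2}}$. Among all pairs $(z_1, z_2)$, the proportion with $z_1^T D z_2 = 0$ is $(1 + 2^{-\rk D})/2$, and the proportion of dependent pairs is at most $3 \cdot 2^{-r}$. Thus
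\[
\langle f_2, \nu_D \rangle \geq 1 + 2^{-\rk D} - 6 \cdot 2^{-r}.
\]
We average this over $D = D_\kappa$, using $\rk D_\kappa \leq \kappa$, and apply H\"older's inequality. For every integer $k \geq 2$ we find
\[
\left(\frac{3}{4}\right)^r - 6 \cdot 2^{-r} \leq \langle f_2, \mu - \piCL \rangle \leq \|\mu - \piCL\|_1^{1 - 1/k} \cdot \langle f_2^k, \mu + \piCL \rangle^{1/k}.
\]
The last factor is bounded independently of $r$, because $f_2(j)^k \leq 2^{2kj} = O_k(1 + f_{2k}(j))$. It follows that $\liminf_r \|\mu - \piCL\|_1^{1/r} \geq (3/4)^{k/(k - 1)}$. Letting $k \to \infty$ gives the lower bound, and Theorem \ref{main} gives the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL}
H. Cohen and H. W. Lenstra, Jr., Heuristics on class groups of number fields, in \emph{Number theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{FK}
\'E. Fouvry and J. Kl\"uners, On the $4$-rank of class groups of quadratic number fields, \emph{Invent. Math.} 167 (2007), 455--513.

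\bibitem{FG}
J. Fulman and L. Goldstein, Stein's method and the rank distribution of random matrices over finite fields, \emph{Ann. Probab.} 43 (2015), 1274--1314.

\bibitem{Gerth}
F. Gerth III, The $4$-class ranks of quadratic fields, \emph{Invent. Math.} 77 (1984), 489--515.

\bibitem{Gor}
E. Gorokhovsky, Nearly-symmetric matrices in the Cohen--Lenstra universality class, arXiv:2603.01432 (2026).

\bibitem{GL}
E. Gorokhovsky and M. Liu, $4$-rank distribution of Picard groups of hyperelliptic curves via $C$-symmetric matrices, arXiv:2602.23707 (2026).

\bibitem{KP}
P. Koymans and C. Pagano, Effective convergence of coranks of random R\'edei matrices, arXiv:2005.12899 (2020).

\bibitem{Landsberg}
G. Landsberg, Ueber eine Anzahlbestimmung und eine damit zusammenh\"angende Reihe, \emph{J. Reine Angew. Math.} 111 (1893), 87--88.

\bibitem{Lang}
S. Lang, \emph{Algebra}, revised third edition, Graduate Texts in Math. 211, Springer, 2002.

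\bibitem{MT}
S. P. Meyn and R. L. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

\bibitem{Redei}
L. R\'edei, Arithmetischer Beweis des Satzes \"uber die Anzahl der durch vier teilbaren Invarianten der absoluten Klassengruppe im quadratischen Zahlk\"orper, \emph{J. Reine Angew. Math.} 171 (1934), 55--60.

\bibitem{Smith}
A. Smith, $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture, arXiv:1702.02325 (2017).

\bibitem{XZ1}
Y. Xu and X. Zhu, Error term in the Cohen--Lenstra heuristic via random matrix approach, arXiv:2308.02232 (2023).

\bibitem{XZ2}
Y. Xu and X. Zhu, Asymptotic independence of class-group $4$-ranks in correlated pairs of imaginary quadratic fields, arXiv:2608.00387 (2026).

\end{thebibliography}

\end{document}
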